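\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}[1]{\mathfrak{#1}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Homogeneous domains of non-positive bisectional curvature]
{Bounded homogeneous domains\\of non-positive bisectional curvature}
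\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the bounded homogeneous domains whose Bergman metric has non-positive holomorphic bisectional curvature. It follows that a non-flat homogeneous K\"ahler--Einstein manifold has non-positive bisectional curvature if and only if it is a K\"ahler submanifold of a Hermitian symmetric space of non-compact type.
\end{abstract}

\maketitle

\section{Introduction}

The holomorphic bisectional curvature of a K\"ahler manifold was introduced by Goldberg and Kobayashi~\cite{GK}. A sign condition on it is weaker than the same condition on the sectional curvature, and stronger than the same condition on the holomorphic sectional or the Ricci curvature. Non-negativity is very restrictive: by a theorem of Mok and Zhong~\cite{MZ}, a compact K\"ahler--Einstein manifold with positive Einstein constant and non-negative bisectional curvature is a Hermitian symmetric space. Non-positivity is much more flexible, because it passes to complex submanifolds. Every complex submanifold of a Hermitian symmetric space of non-compact type is thus an example.

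A basic problem is to find the homogeneous K\"ahler--Einstein manifolds of non-positive bisectional curvature. Apart from the flat case, this is a question about bounded homogeneous domains with their Bergman metrics. These domains come in continuous families, and the sign of their curvature has been studied from several points of view.

The Ricci curvature of the Bergman metric of a homogeneous domain is always negative. The holomorphic sectional curvature can take positive values, as shown by D'Atri~\cite{DA79}. However, Zelow~\cite{Ze2} proved that it is negative on the quasi-symmetric domains of Satake~\cite{Sa76}, a class that lies between the symmetric and the homogeneous domains. He also computed the curvature tensor and the bisectional curvature of quasi-symmetric domains~\cite{Ze1}.

For the sectional curvature there is a complete answer. D'Atri~\cite{DA81} showed that a quasi-symmetric domain of non-positive sectional curvature is symmetric, and in 1983 D'Atri and Dotti Miatello~\cite{DD} extended this to all bounded homogeneous domains. Further curvature criteria for symmetry and quasi-symmetry are due to Azukawa~\cite{Az85,Az89}. As far as we know, the corresponding classification for the bisectional curvature has remained open.

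A related problem is to decide which K\"ahler manifolds can be immersed holomorphically and isometrically in a Hermitian symmetric space of non-compact type. When the target is a complex hyperbolic space, Einstein K\"ahler submanifolds are totally geodesic by work of Umehara~\cite{Um}, and homogeneous K\"ahler manifolds were treated by Di Scala, Ishi and Loi~\cite{DIL}. For more general targets, Loi and Mossa~\cite{LM} proved that an induced K\"ahler--Ricci soliton must be Einstein.
\medskip

Here we solve the classification problem for the bisectional curvature, and show that its sign is the only obstruction to immersing a bounded homogeneous domain in such a symmetric space. To state the results we need some notation.

Let $V$ be a simple Euclidean Jordan algebra with unit $e$, symmetric cone $\Omega$, and inner product $\langle\cdot,\cdot\rangle$ proportional to the trace form. Thus $V$ is an algebra $\Herm(r,\F)$ of Hermitian matrices over $\F\in\{\R,\C,\HH\}$, the exceptional algebra $\Herm(3,\OO)$, or a spin factor $L_m=\R\oplus\R^m$, $m\geq 2$. By a $V$-module we mean a finite-dimensional complex vector space $U$ with Hermitian product $(\cdot,\cdot)$, together with a unital Jordan homomorphism $\rho$ from $V$ to the self-adjoint operators on $U$. We allow $U=0$. Define $H\colon U\times U\to V_\C$ by $\langle H(x,x'),y\rangle=(\rho(y)x,x')$, $y\in V$, and put
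\[
D(V,U)=\{(z,x)\in V_\C\times U:\im z-H(x,x)\in\Omega\}.
\]
These are the irreducible quasi-symmetric domains. We call $D(V,U)$ \emph{standard} in the following cases, where $p,q\geq 0$:
\begin{enumerate}[\rm \quad (a)]
\item $V=\Herm(r,\R)$, $r\geq 1$, and $U=(\C^r)^p$;
\item $V=\Herm(r,\C)$, $r\geq 2$, and $U=(\C^r)^p\oplus(\overline{\C^r})^q$;
\item $V=\Herm(r,\HH)$, $r\geq 2$, and $U=(\C^{2r})^p$;
\item $V=L_m$ or $V=\Herm(3,\OO)$, and $U=0$;
\item $V=L_7$ and $U=\C^8$, or $V=L_9$ and $U=\C^{16}$.
\end{enumerate}
The action is by matrix multiplication in (a)--(c), and by Clifford multiplication in (e). Standard domains are familiar as the fibres of symmetric domains over their boundary components, see~\cite{Sa80}.

\begin{theoremA}
Let $D$ be a bounded homogeneous domain with its Bergman metric. The following conditions are equivalent:
\begin{enumerate}[\rm \quad (i)]
\item $D$ has non-positive bisectional curvature.\label{A:bis}
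\item $D$ has non-positive orthogonal bisectional curvature.\label{A:orth}
\item Some non-empty open subset of $D$ admits a holomorphic isometric immersion into a Hermitian symmetric space of non-compact type.\label{A:local}
\item $D$ admits a holomorphic isometric embedding into a Hermitian symmetric space of non-compact type.\label{A:global}
\item $D$ is biholomorphic to a product of standard domains.\label{A:list}
\end{enumerate}
\end{theoremA}

In (\ref{A:local}) and (\ref{A:global}) the irreducible factors of the target may be scaled arbitrarily, and no equivariance is required.

The class obtained in Theorem~A lies strictly between the symmetric and the quasi-symmetric domains. For example, it contains the non-symmetric domain $D(\Herm(2,\R),\C^2)$ of dimension~$5$. It does not contain the $9$-dimensional domain $D(L_4,\C^4)$, which therefore has negative holomorphic sectional curvature and bisectional curvatures of both signs.

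Our second result drops the Einstein condition on standard domains, which include all irreducible bounded symmetric domains. Let $r$ be the rank of $V$, and let $\Delta_1,\dots,\Delta_r=\det$ be the principal minors with respect to a Jordan frame. Every homogeneous K\"ahler metric on $D(V,U)$ is holomorphically isometric to a metric $g_\omega$ with potential
\begin{equation}\label{eq:Phi-omega}
\Phi_\omega(z,x)=-\sum_{k=1}^r(\omega_k-\omega_{k+1})\log\Delta_k\bigl(\im z-H(x,x)\bigr),
\end{equation}
where $\omega_1,\dots,\omega_r>0$ and $\omega_{r+1}=0$; this is recalled in Section~\ref{sec:B}.

\begin{theoremB}
Let $D$ be a standard domain of rank $r$, endowed with the metric $g_\omega$. Then each of the conditions {\rm(\ref{A:bis})--(\ref{A:global})} of Theorem~A holds for $(D,g_\omega)$ if and only if $\omega_1\geq\omega_2\geq\dots\geq\omega_r$.
\end{theoremB}

Finally, Theorem~A answers the question we started with.

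\begin{corollaryC}
A connected homogeneous K\"ahler--Einstein manifold has non-positive bisectional curvature if and only if it is flat or, up to scaling, holomorphically isometric to a product of standard domains with its Bergman metric.
\end{corollaryC}

We do not classify the non-Einstein metrics of non-positive bisectional curvature on the remaining homogeneous domains. Proposition~\ref{prop:inequalities} gives necessary conditions for them, but Lemma~\ref{lemma:spin} shows that these are not sufficient in general.
\medskip

Section~\ref{sec:preliminaries} collects the facts on curvature and homogeneous domains that we need. Theorem~A and Corollary~C are proved in Section~\ref{sec:A}. As in~\cite{DD}, we first show that the root multiplicities are constant, so that the domain is quasi-symmetric. Under our weaker hypothesis this is achieved by means of certain orbits of complex dimension three (Proposition~\ref{prop:inequalities}). A second obstruction then singles out the standard domains (Proposition~\ref{prop:spin}). Section~\ref{sec:B} contains the proof of Theorem~B.

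\section{Preliminaries}\label{sec:preliminaries}

Throughout, a K\"ahler manifold is called homogeneous if its group of holomorphic isometries is transitive.

\subsection{Bisectional curvature}\label{subsec:curvature}\hfill

Let $M$ be a K\"ahler manifold with curvature tensor $R$. For tangent vectors $u$, $v$ of type $(1,0)$ we write $B(u,v)=R(u,\bar u,v,\bar v)$. If $\Phi$ is a local potential, so that $g(u,\bar v)=\Phi_{u\bar v}$ in holomorphic coordinates, then
\begin{equation}\label{eq:B}
B(u,v)=-\Phi_{u\bar u v\bar v}+\sum_a\lvert\Phi_{uv\bar w_a}\rvert^2,
\end{equation}
where subscripts denote derivatives and $\{w_a\}$ is a unitary basis at the given point. We say that $M$ has non-positive bisectional curvature if $B(u,v)\leq 0$ for all $u$, $v$, and non-positive orthogonal bisectional curvature if this holds whenever $g(u,\bar v)=0$.

For a complex submanifold $N\subset M$ with second fundamental form $I\!I$, the Gauss equation reads $B^N(u,v)=B^M(u,v)-\lVert I\!I(u,v)\rVert^2$. Hence both conditions pass to complex submanifolds. Moreover, non-positive sectional curvature implies non-positive bisectional curvature~\cite{GK}. Therefore the implications
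\begin{equation}\label{eq:easy}
\text{(\ref{A:global})}\Rightarrow\text{(\ref{A:local})}\Rightarrow\text{(\ref{A:bis})}\Rightarrow\text{(\ref{A:orth})}
\end{equation}
between the conditions of Theorem~A hold for every homogeneous K\"ahler manifold.

\subsection{Bounded homogeneous domains}\label{subsec:j}\hfill

A normal $j$-algebra is a split solvable real Lie algebra $\g{s}$ with an integrable complex structure $j$ and a linear form $\omega$ such that $\langle X,Y\rangle=\omega([jX,Y])$ is a $j$-invariant inner product. Such a form $\omega$ is called admissible. The simply connected group $S$ with Lie algebra $\g{s}$ then carries a left-invariant K\"ahler structure, and it is biholomorphic to a bounded homogeneous domain. Conversely, every bounded homogeneous domain $D$ arises in this way from a simply transitive split solvable group $S$ of automorphisms, which is unique up to conjugation~\cite{PS}. Up to an automorphism of $D$, every homogeneous K\"ahler metric on $D$ is given by an admissible form on $\g{s}$~\cite{Do}.

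We will use the structure theorem of Piatetski-Shapiro~\cite[Chapter~2]{PS}. The orthogonal complement $\g{a}$ of $[\g{s},\g{s}]$ is abelian, and $[\g{s},\g{s}]$ is the orthogonal sum of the root spaces $\g{s}_\alpha$ of $\g{a}$. There is a basis $A_1,\dots,A_r$ of $\g{a}$, with dual basis $\alpha_1,\dots,\alpha_r$, such that every root has one of the forms
\begin{equation}\label{eq:roots}
\alpha_k,\qquad \tfrac12\alpha_k,\qquad \tfrac12(\alpha_l+\alpha_k),\qquad \tfrac12(\alpha_l-\alpha_k)\qquad (k<l).
\end{equation}
The space $\g{s}_{\alpha_k}$ is spanned by $E_k=-jA_k$, and $\g{s}_{\alpha_k/2}$ is $j$-invariant. For $k<l$, the map $j$ exchanges $\g{s}_{(\alpha_l-\alpha_k)/2}$ and $\g{s}_{(\alpha_l+\alpha_k)/2}$, and
\begin{equation}\label{eq:jT}
[T,E_k]=-jT,\qquad T\in\g{s}_{(\alpha_l-\alpha_k)/2}.
\end{equation}
We put
\[
n_{kl}=n_{lk}=\dim\g{s}_{(\alpha_l+\alpha_k)/2}\quad(k\neq l),\qquad
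b_k=\tfrac12\dim\g{s}_{\alpha_k/2},\qquad
\omega_k=\omega(E_k)=\lVert E_k\rVert^2,
\]
and call $\omega_1,\dots,\omega_r$ the weights of the metric. They determine it, since an admissible form vanishes on all root spaces other than the $\g{s}_{\alpha_k}$. If $X\in\g{s}_{\alpha_k/2}$, or $X\in\g{s}_{(\alpha_k+\alpha_i)/2}$ with $i<k$, then $[jX,X]\in\g{s}_{\alpha_k}$, and applying $\omega$ gives
\begin{equation}\label{eq:jXX}
[jX,X]=\frac{\lVert X\rVert^2}{\omega_k}E_k.
\end{equation}

Up to a constant factor, the Bergman metric corresponds to the Koszul form $\omega(X)=\tr(\ad(jX)-j\ad(X))$, see~\cite{Kos}. By~\eqref{eq:roots} and~\eqref{eq:jT} we have $\tr\ad(A_k)=1+b_k+\sum_{i<k}n_{ik}$ and $-\tr(j\ad(E_k))=1+\sum_{l>k}n_{kl}$. Thus the weights of the Bergman metric are
\begin{equation}\label{eq:Bergman}
\omega_k=2+b_k+\sum_{l\neq k}n_{kl}.
\end{equation}

The following monotonicity of the multiplicities is well known. We include its short proof.

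\begin{lemma}\label{lemma:monotone}
If $k<l$ and $n_{kl}>0$, then $b_k\leq b_l$, and $n_{ik}\leq n_{il}$ for all $i<k$.
\end{lemma}

\begin{proof}
Take a non-zero $T\in\g{s}_{(\alpha_l-\alpha_k)/2}$, and a non-zero $X$ in $\g{s}_{\alpha_k/2}$ or in $\g{s}_{(\alpha_k+\alpha_i)/2}$. By~\eqref{eq:roots}, $\ad(T)^2$ annihilates $X$ and $jX$. By~\eqref{eq:jT} and~\eqref{eq:jXX}, $\ad(T)^2E_k=\omega_l^{-1}\lVert T\rVert^2E_l$. Applying $\ad(T)^2$ to~\eqref{eq:jXX} we obtain
\[
2\bigl[[T,jX],[T,X]\bigr]=\frac{\lVert X\rVert^2\lVert T\rVert^2}{\omega_k\omega_l}E_l\neq 0.
\]
Hence $\ad(T)$ maps $\g{s}_{\alpha_k/2}$ injectively into $\g{s}_{\alpha_l/2}$, and $\g{s}_{(\alpha_k+\alpha_i)/2}$ injectively into $\g{s}_{(\alpha_l+\alpha_i)/2}$.
\end{proof}

\subsection{Quasi-symmetric domains}\label{subsec:qs}\hfill

We refer to~\cite{FK} for Jordan algebras, and to~\cite{Sa76} and~\cite[Chapter~V]{Sa80} for quasi-symmetric domains. Each $D(V,U)$ is biholomorphic to a bounded homogeneous domain. Up to a constant factor, its Bergman metric has potential
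\begin{equation}\label{eq:Phi}
\Phi_{V,U}(z,x)=-\log\det\bigl(\im z-H(x,x)\bigr).
\end{equation}
Rescaling the inner product of $V$ or $U$, or composing $\rho$ with an automorphism of $V$, gives a linearly equivalent domain. The tube domains $D(V,0)$ are Hermitian symmetric spaces of non-compact type.

A bounded homogeneous domain is irreducible if it is not biholomorphic to a product of two such domains of positive dimension. We will use the following criterion.

\begin{theorem}[D'Atri and Dotti Miatello {\cite[Proposition~3]{DD}}]\label{th:DD}
An irreducible bounded homogeneous domain is biholomorphic to some $D(V,U)$ if and only if $n_{kl}$ is independent of $k\neq l$ and $b_k$ is independent of $k$.
\end{theorem}

If the rank of $V$ is not $2$, then every $V$-module is equivalent to one of those in (a)--(d), see~\cite{Sa76}. The algebras of rank $2$ are the spin factors $L_m$. Here $e=(1,0,\dots,0)$ and $\det y=y_0^2-y_1^2-\dots-y_m^2$, and we take $\langle y,y'\rangle=\sum_{i=0}^m y_iy_i'$. An $L_m$-module is given by anticommuting self-adjoint involutions $\gamma_1,\dots,\gamma_m$ of $U$. With $\gamma_0=\Id$, we have
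\[
\rho(y)=\sum_{i=0}^m y_i\gamma_i,\qquad H(x,x)=\bigl((\gamma_0x,x),\dots,(\gamma_mx,x)\bigr).
\]
The irreducible modules have dimension $2^{\lfloor m/2\rfloor}$. There is one if $m$ is even. There are two if $m$ is odd; they are distinguished by the scalar $\gamma_1\cdots\gamma_m$, and are exchanged by the automorphism of $L_m$ that acts as $-\Id$ on $\R^m$. For $m=2,3,5,9$ we have $L_m\cong\Herm(2,\F)$ with $\F=\R,\C,\HH,\OO$, respectively. In particular, $D(L_m,U)$ is standard if $m\leq 3$. It is also equivalent to a standard domain if $m=5$ and $\gamma_1\cdots\gamma_5$ is a scalar.

\section{Proof of Theorem~A}\label{sec:A}

Since non-positivity passes to complex submanifolds, we can detect positive curvature in a homogeneous domain on the orbit of a small subgroup of $S$. The orbits we use are copies of the Siegel half-plane
\[
\mathcal{H}=\{z\in\C^{2\times 2}: z=z^t,\ \im z>0\}.
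\]
For real numbers $p$, $q>0$, let $\mathcal{H}_{p,q}$ denote $\mathcal{H}$ with the metric of potential $\varphi(\im z)$, where
\[
\varphi(y)=-q\log\det y-(p-q)\log y_{11}.
\]
The maps $z\mapsto aza^t+b$, with $a$ real lower triangular with positive diagonal and $b$ real symmetric, form a simply transitive group $S_0$. They change the potential by additive constants. If $e_{kl}$ are the matrix units, then the Hessian of $\varphi$ at the identity matrix $I$ is diagonal in the basis $e_{11}$, $e_{12}+e_{21}$, $e_{22}$, with entries $p$, $2q$, $q$. Thus $\mathcal{H}_{p,q}$ is a homogeneous K\"ahler manifold.

\begin{lemma}\label{lemma:model}
If $p<q$, then $\mathcal{H}_{p,q}$ has orthogonal tangent vectors $u$, $v$ with $B(u,v)>0$.
\end{lemma}

\begin{proof}
After scaling, $q=1$ and $p=1-\delta$ with $0<\delta<1$. In the coordinate $\zeta$ given by $z=iI+2i\zeta$, the potential is $\Phi=\varphi(I+\zeta+\bar\zeta)$. Consider the real symmetric matrices
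\[
u=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad v=\delta u+(4-\delta)(I-u).
\]
Since $u$ is a projection of rank one, for small real $s$ and $t$ we have
\[
\varphi(I+su+tv)=-\log(1+s+\delta t)-\log\bigl(1+(4-\delta)t\bigr)+\delta\log\Bigl(1+\frac s2+2t\Bigr).
\]
Applying $\partial_s\partial_t$ and $\partial_s^2\partial_t^2$ at the origin yields $\Phi_{u\bar v}=\delta-\delta=0$ and $\Phi_{u\bar uv\bar v}=6\delta^2-6\delta$. Now~\eqref{eq:B} gives $B(u,v)\geq 6\delta(1-\delta)>0$.
\end{proof}

Let $(\g{s},j,\omega)$ be a normal $j$-algebra, and fix an index $k$. A non-empty set $\Lambda\subset\{k+1,\dots,r\}$ will be called \emph{$k$-independent} if there are non-zero vectors $X_l\in\g{s}_{(\alpha_l+\alpha_k)/2}$, $l\in\Lambda$, such that
\begin{equation}\label{eq:independent}
[jX_l,X_m]=0\qquad\text{for all $l,m\in\Lambda$ with $l<m$.}
\end{equation}
The next result does not require the metric to be Einstein.

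\begin{proposition}\label{prop:inequalities}
If the metric defined by $\omega$ has non-positive orthogonal bisectional curvature, then $\omega_k\geq\sum_{l\in\Lambda}\omega_l$ for every $k$ and every $k$-independent set $\Lambda$.
\end{proposition}

\begin{proof}
Normalize the vectors $X_l$ so that $\lVert X_l\rVert^2=2\omega_l$, and put $T_l=jX_l$. By~\eqref{eq:jT} and~\eqref{eq:jXX}, $[T_l,E_k]=X_l$ and $[T_l,X_l]=2E_l$. By~\eqref{eq:roots}, $[T_l,T_m]=0$ and $[T_l,E_m]=0$ for $l$, $m\in\Lambda$. The Jacobi identity then gives $[T_l,X_m]=[T_m,X_l]$, so~\eqref{eq:independent} holds for all $l\neq m$ in $\Lambda$. Define
\[
A=\sum_{l\in\Lambda}A_l,\qquad E=\sum_{l\in\Lambda}E_l,\qquad T=\sum_{l\in\Lambda}T_l,\qquad X=\sum_{l\in\Lambda}X_l,
\]
and $\g{h}=\spann\{A_k,T,A,E_k,X,E\}$. The non-zero brackets of these six vectors are
\begin{align*}
[A_k,E_k]&=E_k, & [A_k,T]&=-\tfrac12T, & [A_k,X]&=\tfrac12X, & [T,E_k]&=X,\\
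[A,E]&=E, & [A,T]&=\tfrac12T, & [A,X]&=\tfrac12X, & [T,X]&=2E.
\end{align*}
Moreover, $jE_k=A_k$, $jX=T$ and $jE=A$. Hence $\g{h}$ is a $j$-invariant subalgebra, and the corresponding connected subgroup is a complex submanifold $N$ of $S$.

These are also the brackets of the Lie algebra of $S_0$, if we let $A_k$, $T$, $A$ correspond to the triangular matrices $\frac12e_{11}$, $e_{21}$, $\frac12e_{22}$, and $E_k$, $X$, $E$ to the translations by $e_{11}$, $e_{12}+e_{21}$, $e_{22}$. The three triangular matrices induce the tangent vectors $ie_{11}$, $i(e_{12}+e_{21})$, $ie_{22}$ at $iI\in\mathcal{H}$, so the complex structures correspond as well. Finally, the six vectors spanning $\g{h}$ are mutually orthogonal, and
\[
\lVert E_k\rVert^2=p,\quad \lVert X\rVert^2=2q,\quad \lVert E\rVert^2=q,\qquad\text{where } p=\omega_k,\quad q=\sum_{l\in\Lambda}\omega_l.
\]
Therefore $N$ is holomorphically isometric to $\mathcal{H}_{p,q}$, up to a constant factor. By the Gauss equation, $N$ has non-positive orthogonal bisectional curvature, and Lemma~\ref{lemma:model} implies $p\geq q$.
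\end{proof}

We now show that, for a suitable choice of $\Lambda$, the Bergman weights always satisfy the opposite inequality. The case of equality determines the multiplicities.

\begin{proposition}\label{prop:qs}
Let $D$ be an irreducible bounded homogeneous domain whose Bergman metric has non-positive orthogonal bisectional curvature. Then $D$ is quasi-symmetric.
\end{proposition}

\begin{proof}
Write $k\sim l$ if $k=l$, or if
\[
n_{kl}>0,\qquad b_k=b_l,\qquad n_{km}=n_{lm}\quad\text{for all } m\neq k,l.
\]
This is an equivalence relation. Indeed, if $k\sim l\sim m$ are distinct, then $n_{kl}=n_{km}=n_{lm}>0$, and the remaining conditions for $k\sim m$ are immediate. Call an index $k$ terminal if $n_{km}=0$ for all $m>k$. We claim that every non-terminal index is equivalent to a larger one.

Let $k$ be non-terminal. We construct a set $\Lambda$ and vectors $X_l$, $l\in\Lambda$, by running through $m=k+1,\dots,r$ in increasing order. At step $m$, consider the linear map
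\[
\g{s}_{(\alpha_m+\alpha_k)/2}\to\bigoplus_{l\in\Lambda,\ l<m}\g{s}_{(\alpha_m+\alpha_l)/2},\qquad X\mapsto\bigl([jX_l,X]\bigr)_l,
\]
where an empty sum is zero. If its kernel is non-zero, we add $m$ to $\Lambda$ and choose $X_m\neq0$ in the kernel. Otherwise we leave $m$ out. The least $m>k$ with $n_{km}>0$ is added, so $\Lambda$ is non-empty. By construction, $\Lambda$ is $k$-independent and
\begin{equation}\label{eq:greedy}
n_{km}\leq\sum_{l\in\Lambda}n_{lm}\qquad\text{for all } m>k,\ m\notin\Lambda.
\end{equation}
Put $c=2+b_k+\sum_{i<k}n_{ik}$. Using~\eqref{eq:Bergman}, Lemma~\ref{lemma:monotone} and~\eqref{eq:greedy} we get
\begin{align*}
\sum_{l\in\Lambda}\omega_l
&=\sum_{l\in\Lambda}\Bigl(2+b_l+\sum_{i<k}n_{il}\Bigr)+\sum_{l\in\Lambda}n_{kl}+\sum_{l\in\Lambda}\ \sum_{m>k,\ m\neq l}n_{lm}\\
&\geq\lvert\Lambda\rvert\,c+\sum_{l\in\Lambda}n_{kl}+\sum_{m>k,\ m\notin\Lambda}n_{km}
=\omega_k+(\lvert\Lambda\rvert-1)\,c.
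\end{align*}
Since $c>0$, Proposition~\ref{prop:inequalities} forces $\Lambda$ to consist of a single index $l$, and all the inequalities just used to be equalities. Thus $b_l=b_k$, $n_{il}=n_{ik}$ for $i<k$, and $n_{lm}=n_{km}$ for $m>k$, $m\neq l$. This means $k\sim l$, and the claim follows.

By the claim, the largest index of each equivalence class is terminal. If $C$ and $C'$ are distinct classes, then $n_{kl}$ takes the same value for all $k\in C$ and $l\in C'$. Taking $k$ and $l$ to be the largest elements of their classes, we see that this value is zero. Hence $\g{s}$ is a direct sum of $j$-invariant ideals, one for each class. As $D$ is irreducible, there is only one class. Consequently $b_k$ and $n_{kl}$ are constant, and Theorem~\ref{th:DD} applies.
\end{proof}

By Subsection~\ref{subsec:qs}, we are left with the domains $D(L_m,U)$ with $m\geq4$ and $U\neq0$. For such a module we define
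\[
c=\tfrac12(\gamma_1+i\gamma_2),\qquad d=\tfrac12(\gamma_3+i\gamma_4),\qquad U_0=\ker c^*\cap\ker d^*.
\]
Then $c^2=d^2=0$ and $cc^*+c^*c=dd^*+d^*d=\Id$, and both $c$ and $c^*$ anticommute with both $d$ and $d^*$. The joint eigenspaces of the commuting projections $c^*c$ and $d^*d$ give an orthogonal decomposition
\begin{equation}\label{eq:U}
U=U_0\oplus cU_0\oplus dU_0\oplus cdU_0,
\end{equation}
and the maps $c$, $d$, $cd$ are isometric on $U_0$. In particular, $\dim U=4\dim U_0$. The operators $\gamma_1,\dots,\gamma_4$ send $U_0\oplus cdU_0$ to its orthogonal complement. The operators $\gamma_5,\dots,\gamma_m$ preserve each summand and commute with $cd$. For a unit vector $\xi\in U_0$ we set
\[
h(\xi)=\sum_{i=5}^m(\gamma_i\xi,\xi)^2,
\]
which is zero if $m=4$. A general curvature formula for these domains can be found in~\cite{Ze1}; the value we need is easily computed from the potential.

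\begin{lemma}\label{lemma:spin}
Endow $D(L_m,U)$, $m\geq 4$, with the potential $\Phi=\frac12\Phi_{L_m,U}$. For each unit vector $\xi\in U_0$ there are orthogonal tangent vectors $u$, $v$ such that
\[
B(u,v)=\frac{1-h(\xi)}{2(1+h(\xi))}.
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the trace on operators of $U$, normalized by $\tau(\Id)=1$. Then $\langle y,y'\rangle=\tau(\rho(y)\rho(y'))$. The function $\psi(y)=-\frac12\log\det y=-\tau(\log\rho(y))$ has gradient $-y^{-1}$, and its Hessian at $e$ is $\langle\cdot,\cdot\rangle$. Put $z=ie+2i\zeta$ and $Z=\rho(\zeta)$, where $\rho$ is extended $\C$-linearly. Since $\rho$ is injective, we may use $(Z,x)$ as coordinates. Up to terms of order at least five,
\begin{align*}
\Phi&=\psi\bigl(e+\zeta+\bar\zeta-H(x,x)\bigr)\\
&=-\tau\bigl(\log(\Id+Z+Z^*)\bigr)+\bigl((\Id+Z+Z^*)^{-1}x,x\bigr)+\frac12\sum_{i=0}^m(\gamma_ix,x)^2+\cdots.
\end{align*}
The components of bidegrees $(1,1)$, $(2,1)$ and $(2,2)$ are therefore
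\begin{align*}
\Phi^{1,1}&=\tau(ZZ^*)+\lVert x\rVert^2,\\
\Phi^{2,1}&=-\tau(Z^2Z^*)-(Zx,x),\\
\Phi^{2,2}&=\tau\bigl(Z^2(Z^*)^2\bigr)+\frac12\tau\bigl((ZZ^*)^2\bigr)+\bigl((ZZ^*+Z^*Z)x,x\bigr)+\frac12\sum_{i=0}^m(\gamma_ix,x)^2.
\end{align*}

For $t>0$, consider the tangent vectors $u=(c,-t\,cd\xi)$ and $v=(d^*,t\xi)$ at the origin. Let $(Z,x)=\lambda u+\mu v$, with $\lambda$, $\mu\in\C$, and write $\nu=\lvert\lambda\rvert^2+\lvert\mu\rvert^2$. We have $Z^2=0$ and $ZZ^*+Z^*Z=\nu\Id$, whence $\tau(ZZ^*)=\nu/2$ and $(ZZ^*)^2=\nu ZZ^*$. Moreover, the properties of~\eqref{eq:U} give
\[
\lVert x\rVert^2=t^2\nu,\qquad(\gamma_ix,x)=0\quad(1\leq i\leq4),\qquad(\gamma_ix,x)=t^2\nu\,(\gamma_i\xi,\xi)\quad(i\geq5).
\]
Thus, on the plane spanned by $u$ and $v$,
\[
\Phi^{1,1}=\Bigl(\frac12+t^2\Bigr)\nu,\qquad
\Phi^{2,2}=\Bigl(\frac14+t^2+\frac{1+h(\xi)}{2}\,t^4\Bigr)\nu^2.
\]
The first equation shows that $u$ and $v$ are orthogonal. The coefficient of $\lvert\lambda\rvert^2\lvert\mu\rvert^2$ in the second one is
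\[
\Phi_{u\bar uv\bar v}=\tfrac12+2t^2+(1+h(\xi))t^4.
\]

Next, for any tangent vector $w=(Z',x')$ we have
\[
\Phi_{uv\bar w}=-\tau\bigl((cd^*+d^*c)(Z')^*\bigr)-t\,(c\xi-d^*cd\xi,x')=-2t\,(c\xi,x'),
\]
because $d^*cd\xi=-cd^*d\xi=-c\xi$. Since $c\xi$ is a unit vector, the sum in~\eqref{eq:B} equals $4t^2$. Hence
\[
B(u,v)=-\tfrac12+2t^2-(1+h(\xi))t^4,
\]
and it suffices to take $t^2=1/(1+h(\xi))$.
\end{proof}

\begin{proposition}\label{prop:spin}
Let $m\geq4$ and $U\neq0$. If the Bergman metric of $D(L_m,U)$ has non-positive orthogonal bisectional curvature, then either $m=5$ and $\gamma_1\cdots\gamma_5$ is a scalar, or $(m,\dim U)\in\{(7,8),(9,16)\}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:spin}, $h(\xi)\geq1$ for all unit vectors $\xi\in U_0$. In particular, $m\geq5$. On the other hand, the self-adjoint operator $\Gamma=\sum_{i\geq5}(\gamma_i\xi,\xi)\gamma_i$ has square $h(\xi)\Id$, so $h(\xi)=(\Gamma\xi,\xi)\leq h(\xi)^{1/2}$. Therefore
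\begin{equation}\label{eq:Hopf}
\sum_{i=5}^m(\gamma_i\xi,\xi)^2=\lVert\xi\rVert^4\qquad\text{for all }\xi\in U_0.
\end{equation}

Assume $m=5$. As the unit sphere of $U_0$ is connected, \eqref{eq:Hopf} implies $\gamma_5\vert_{U_0}=\pm\Id$. The operators $\gamma_1\gamma_2$ and $\gamma_3\gamma_4$ are also scalars on $U_0$, and hence so is $\gamma_1\cdots\gamma_5$. This product commutes with $c$ and $d$, so by~\eqref{eq:U} it is a scalar on $U$.

Now assume $m\geq6$, and put $N=\dim U_0$. The self-adjoint operator $K=\sum_{i\geq5}\gamma_i\otimes\gamma_i$ preserves the symmetric square $S^2U_0$. Equation~\eqref{eq:Hopf} says that $(K(\xi\otimes\xi),\xi\otimes\xi)=\lVert\xi\otimes\xi\rVert^2$ for all $\xi$, so polarization gives $K=\Id$ on $S^2U_0$. Each $\gamma_i$ with $i\geq5$ has trace zero on $U_0$, because it anticommutes with another involution of $U_0$. The trace of $\gamma_i\otimes\gamma_i$ on $S^2U_0$ is then $\frac12((\tr\gamma_i)^2+\tr\gamma_i^2)=N/2$. Taking the trace of $K$ we obtain $(m-4)N=N(N+1)$, that is,
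\[
m-4=N+1.
\]
But $U_0$ carries $m-4\geq 2$ anticommuting involutions, so $2^{\lfloor(m-4)/2\rfloor}$ divides $N$. Thus $N$ is even and $2^{N/2}\leq N$. This leaves $N=2$, $m=7$ and $N=4$, $m=9$, and the result follows from $\dim U=4N$.
\end{proof}

It remains to realize the standard domains as submanifolds. For this we use the fibres of the classical Siegel domain realizations of the third kind, cf.~\cite{PS,Sa80}.

\begin{proposition}\label{prop:embedding}
For every standard domain $D(V,U)$ there are a simple Euclidean Jordan algebra $\hat V$ and a holomorphic embedding $f\colon D(V,U)\to D(\hat V,0)$ such that $\Phi_{\hat V,0}\circ f=\Phi_{V,U}$.
\end{proposition}

\begin{proof}
There is nothing to prove if $U=0$. Let $V=\Herm(r,\F)$ and $\hat V=\Herm(r+p,\F)$, where either $\F\in\{\R,\C,\HH\}$ and $p\geq 1$, or $\F=\OO$, $r=2$ and $p=1$. Write the elements of $\hat V$ in block form as triples $(y,w,y')$, with $y\in V$, $w\in W=\F^{r\times p}$ and $y'\in\Herm(p,\F)$. Let $Q\colon W\times W\to V$ be the symmetric $\R$-bilinear map with $Q(w,w)=ww^*$. By the Schur complement formula, which holds in any Euclidean Jordan algebra (use the Frobenius transformations of~\cite[Chapter~VI]{FK}), the element $(y,w,I)$ lies in the cone of $\hat V$ if and only if $y-Q(w,w)\in\Omega$, and
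\[
\det(y,w,I)=\det\bigl(y-Q(w,w)\bigr).
\]

Left multiplication makes $W_\C=W\otimes_\R\C$ a $V$-module. Extend $Q$ complex bilinearly, and let a bar denote conjugation with respect to $W$. Since $\re\tr(y(ww^*))=\re\tr(w^*(yw))$, we have $H(x,x)=\frac12Q(x,\bar x)$ for $x\in W_\C$, once the inner product of $W_\C$ is suitably scaled. Define
\[
f(z,x)=\Bigl(z-\frac i2Q(x,x),\ x,\ iI\Bigr)\in\hat V_\C.
\]
From $Q(\im x,\im x)=\frac12Q(x,\bar x)-\frac12\re Q(x,x)$ we see that the Schur complement of $\im f(z,x)$ is $\im z-H(x,x)$. Thus $f$ embeds $D(V,W_\C)$ in $D(\hat V,0)$, and it pulls $\Phi_{\hat V,0}$ back to $\Phi_{V,W_\C}$.

If $U\subset W_\C$ is a submodule, then $D(V,U)=D(V,W_\C)\cap(V_\C\times U)$, and $\Phi_{V,U}$ is the restriction of $\Phi_{V,W_\C}$. For $\F=\R$, $\C$, $\HH$, the module $W_\C$ is $(\C^r)^p$, $(\C^r\oplus\overline{\C^r})^p$, $(\C^{2r})^{2p}$, respectively. Taking $p$ large settles cases (a), (b) and (c).

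For $\F=\OO$ we get $D(L_9,\C^{16})$. In this module, let $U$ be the $1$-eigenspace of the involution $i\gamma_8\gamma_9$. It has dimension $8$, it is invariant under $\gamma_1,\dots,\gamma_7$, and $(\gamma_8x,x)=(\gamma_9x,x)=0$ for $x\in U$. Hence $D(L_7,U)$ is the submanifold of $D(L_9,\C^{16})$ given by $z_8=z_9=0$ and $x\in U$, and again the potentials agree. This settles case (e).
\end{proof}

\begin{proof}[Proof of Theorem~A]
The Bergman metric of a product is the product of the Bergman metrics. Thus Proposition~\ref{prop:embedding}, applied to each factor with a suitably scaled target, shows that (\ref{A:list}) implies (\ref{A:global}). In view of~\eqref{eq:easy}, we only have to prove that (\ref{A:orth}) implies (\ref{A:list}).

Assume (\ref{A:orth}), and write $D$ as a product of irreducible bounded homogeneous domains. Each factor is a complex submanifold, so it satisfies (\ref{A:orth}). By Proposition~\ref{prop:qs} it is biholomorphic to some $D(V,U)$. By Subsection~\ref{subsec:qs} this domain is equivalent to a standard one, except possibly when $V=L_m$, $m\geq4$, and $U\neq0$. In that case, Proposition~\ref{prop:spin} shows that it is equivalent to a domain of type (c) with $r=2$, or of type~(e).
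\end{proof}

\begin{proof}[Proof of Corollary~C]
The manifolds in the statement have non-positive bisectional curvature by Theorem~A. Conversely, let $M$ be a connected homogeneous K\"ahler--Einstein manifold of complex dimension $n$ with $B\leq0$. The Ricci curvature in the direction of $u$ is $\sum_aB(u,w_a)$, for any unitary basis $\{w_a\}$. Hence the Einstein constant is non-positive. If it is zero, then $B=0$ and $M$ is flat.

Suppose it is negative. By the theorem of Dorfmeister and Nakajima~\cite{DN}, $M$ is a holomorphic fibre bundle over a bounded homogeneous domain, whose fibre is the product of a flat homogeneous K\"ahler manifold and a flag manifold. If the fibre had positive dimension, a local trivialization would give a holomorphic map $\C\times\mathbb{D}^{n-1}\to M$ of rank $n$ at some point, where $\mathbb{D}$ is the unit disc. This is impossible by the Schwarz lemma for volume forms~\cite[Chapter~II]{Kob}, which bounds the pull-back of the volume form of $M$ to any polydisc by a fixed multiple of the Poincar\'e volume form. Thus $M$ is a bounded homogeneous domain. Its metric and its Bergman metric are invariant under a common transitive group. Their volume forms are then proportional, so their Ricci forms coincide. As both metrics are Einstein, they are proportional, and Theorem~A applies.
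\end{proof}

\section{Proof of Theorem~B}\label{sec:B}

Let $D=D(V,U)$ be a standard domain, and fix a Jordan frame $e_1,\dots,e_r$ of $V$. For matrix algebras we take the diagonal frame. Put $f_k=e_1+\dots+e_k$, let $V_k$ be the Peirce $1$-space of $f_k$, and let $P_k\colon V\to V_k$ be the orthogonal projection. By definition, $\Delta_k(y)$ is the determinant of $P_ky$ in the Jordan algebra $V_k$.

We first recall why~\eqref{eq:Phi-omega} describes all homogeneous K\"ahler metrics on $D$. We may take for $S$ the simply transitive group of affine automorphisms of $D$ that lies over the triangular group of the frame, with base point $(ie,0)$. Then $E_k$ is the translation by $e_k$. The minors $\Delta_k$ are relative invariants of the triangular group~\cite[Chapter~VI]{FK}. Hence $\Phi_\omega$, viewed as a function on $S$, is a homomorphism to $\R$, and $d\Phi_\omega(A_k)=-\omega_k$. It follows that $-d\Phi_\omega\circ j$ is the left-invariant $1$-form that takes the value $\omega_k$ on $E_k$ and vanishes on $\g{a}$ and on the remaining root spaces. So, up to a constant factor, $g_\omega$ is the $S$-invariant K\"ahler metric with weights $\omega_1,\dots,\omega_r$. By Subsection~\ref{subsec:j}, every homogeneous K\"ahler metric on $D$ is holomorphically isometric to one of these.

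By~\eqref{eq:easy}, it is enough to show that (\ref{A:orth}) implies the inequalities of Theorem~B, and that these imply (\ref{A:global}).

\subsection*{Necessity of the inequalities}

Since $V$ is simple, $n_{kl}>0$ for all $k<l$. Thus $\{l\}$ is a $k$-independent set whenever $k<l$. If $g_\omega$ satisfies (\ref{A:orth}), then Proposition~\ref{prop:inequalities} gives $\omega_k\geq\omega_l$.

\subsection*{Construction of the embedding}

Assume $\omega_1\geq\dots\geq\omega_r$, and put $c_k=\omega_k-\omega_{k+1}$. Then $c_k\geq0$ for all $k$, and $c_r>0$.

The operator $\rho(f_k)$ is an orthogonal projection, and $\rho(y)=\rho(f_k)\rho(y)\rho(f_k)$ for $y\in V_k$. Hence $U_k=\rho(f_k)U$ is a $V_k$-module, and its Hermitian map $H_k$ satisfies
\[
P_kH(x,x)=H_k\bigl(\rho(f_k)x,\rho(f_k)x\bigr),\qquad x\in U.
\]
As $P_k$ sends $\Omega$ to the cone of $V_k$, we obtain holomorphic maps
\[
\pi_k\colon D\to D_k=D(V_k,U_k),\qquad\pi_k(z,x)=\bigl(P_kz,\rho(f_k)x\bigr),
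\]
and~\eqref{eq:Phi-omega} becomes
\begin{equation}\label{eq:sum}
\Phi_\omega=\sum_{k=1}^r c_k\,\Phi_{V_k,U_k}\circ\pi_k.
\end{equation}

Each $D_k$ is standard. Indeed, $D_r=D$, and $D_1$ is of type (a) because $V_1=\R$. For $1<k<r$, the domain $D_k$ is of the same type as $D$ in cases (a), (b) and (c), and it is $D(L_9,0)$ if $V=\Herm(3,\OO)$. Let $F_k\colon D_k\to D(\hat V_k,0)$ be the embedding given by Proposition~\ref{prop:embedding}. For each $k$ with $c_k>0$, endow $D(\hat V_k,0)$ with the symmetric metric of potential $c_k\Phi_{\hat V_k,0}$. By~\eqref{eq:sum}, the holomorphic map
\[
(F_k\circ\pi_k)_{k}\colon\ (D,g_\omega)\to\prod_{k\,:\,c_k>0}D(\hat V_k,0)
\]
is isometric. It is an embedding because $c_r>0$ and $\pi_r=\Id$. This proves (\ref{A:global}) and completes the proof of Theorem~B.\qed

\begin{thebibliography}{99}

\bibitem{Az85} K.~Azukawa, Curvature operator of the Bergman metric on a homogeneous bounded domain, \emph{T\^ohoku Math. J.} \textbf{37} (1985), 197--223.

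\bibitem{Az89} K.~Azukawa, Criteria for quasi-symmetricity and the holomorphic sectional curvature of a homogeneous bounded domain, \emph{T\^ohoku Math. J.} \textbf{41} (1989), 489--506.

\bibitem{DA79} J.~E.~D'Atri, Holomorphic sectional curvatures of bounded homogeneous domains and related questions, \emph{Trans. Amer. Math. Soc.} \textbf{256} (1979), 405--413.

\bibitem{DA81} J.~E.~D'Atri, Sectional curvatures and quasi-symmetric domains, \emph{J. Differential Geom.} \textbf{16} (1981), 11--18.

\bibitem{DD} J.~E.~D'Atri, I.~Dotti Miatello, A characterization of bounded symmetric domains by curvature, \emph{Trans. Amer. Math. Soc.} \textbf{276} (1983), 531--540.

\bibitem{DIL} A.~J.~Di Scala, H.~Ishi, A.~Loi, K\"ahler immersions of homogeneous K\"ahler manifolds into complex space forms, \emph{Asian J. Math.} \textbf{16} (2012), 479--487.

\bibitem{Do} J.~Dorfmeister, Simply transitive groups and K\"ahler structures on homogeneous Siegel domains, \emph{Trans. Amer. Math. Soc.} \textbf{288} (1985), 293--305.

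\bibitem{DN} J.~Dorfmeister, K.~Nakajima, The fundamental conjecture for homogeneous K\"ahler manifolds, \emph{Acta Math.} \textbf{161} (1988), 23--70.

\bibitem{FK} J.~Faraut, A.~Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem{GK} S.~I.~Goldberg, S.~Kobayashi, Holomorphic bisectional curvature, \emph{J. Differential Geom.} \textbf{1} (1967), 225--233.

\bibitem{Kob} S.~Kobayashi, \emph{Hyperbolic manifolds and holomorphic mappings}, Marcel Dekker, 1970.

\bibitem{Kos} J.-L.~Koszul, Sur la forme hermitienne canonique des espaces homog\`enes complexes, \emph{Canad. J. Math.} \textbf{7} (1955), 562--576.

\bibitem{LM} A.~Loi, R.~Mossa, Holomorphic isometries into homogeneous bounded domains, arXiv:2205.11297.

\bibitem{MZ} N.~Mok, J.-Q.~Zhong, Curvature characterization of compact Hermitian symmetric spaces, \emph{J. Differential Geom.} \textbf{23} (1986), 15--67.

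\bibitem{PS} I.~I.~Piatetski-Shapiro, \emph{Automorphic functions and the geometry of classical domains}, Gordon and Breach, 1969.

\bibitem{Sa76} I.~Satake, On classification of quasi-symmetric domains, \emph{Nagoya Math. J.} \textbf{62} (1976), 1--12.

\bibitem{Sa80} I.~Satake, \emph{Algebraic structures of symmetric domains}, Iwanami Shoten and Princeton University Press, 1980.

\bibitem{Um} M.~Umehara, Einstein Kaehler submanifolds of a complex linear or hyperbolic space, \emph{T\^ohoku Math. J.} \textbf{39} (1987), 385--389.

\bibitem{Ze1} R.~Zelow (Lundquist), Curvature of quasi-symmetric Siegel domains, \emph{J. Differential Geom.} \textbf{14} (1979), 629--655.

\bibitem{Ze2} R.~Zelow (Lundquist), Holomorphic sectional curvature of quasisymmetric domains, \emph{Proc. Amer. Math. Soc.} \textbf{76} (1979), 299--301.

\end{thebibliography}

\end{document}
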